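\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{claim}[thrm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\LIM}{\mathrm{LIM}}

\begin{document}

\title[Invariant Means and Small Sets]{Invariant means, small sets, and the smallest ideal of $\beta G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite amenable group $G$, of any cardinality, has subsets of upper Banach density arbitrarily close to $1$ that are not piecewise syndetic. This settles the problem of the existence of C-subsets, which goes back to work of Chou and Fairchild and had been solved for countable groups and for solvable groups. In fact, the left invariant means that vanish on the closure of the smallest ideal of $\beta G$ are weak$^*$ dense among all left invariant means, and $2^{2^{|G|}}$ of them are extreme. When the maximal subgroups of the smallest ideal are infinite, we also show that each minimal left ideal supports at least $2^{\mathfrak c}$ extreme left invariant means.
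\end{abstract}
\maketitle

\section{Introduction}

An invariant mean on a discrete group $G$ can be viewed as an invariant probability measure on the \v Cech-Stone compactification $\beta G$. If $G$ is amenable then each minimal closed invariant subset of $\beta G$ supports such a measure, and one would like to know how far from these minimal sets an invariant mean can live. Chou~\cite{chou69} investigated this for the natural numbers, and Fairchild~\cite{fairchild} for amenable groups and semigroups in general.

We take the points of $\beta G$ to be the ultrafilters on $G$, with $G$ identified with the set of principal ones. The clopen subsets of $\beta G$ are the sets $\bar A=\{p\in\beta G\mid A\in p\}$ for $A\subseteq G$. The formula
\begin{equation*}
 pq=\{A\subseteq G\mid\{g\in G\mid g^{-1}A\in q\}\in p\}
\end{equation*}
defines an associative operation, for which the maps $q\longmapsto qp$ (for $p\in\beta G$) and $q\longmapsto gq$ (for $g\in G$) are continuous. The minimal nonempty closed $G$-invariant subsets of $\beta G$ are its minimal left ideals, and their union is the smallest two-sided ideal $K(\beta G)$. All the facts about $\beta G$ that we use without proof can be found in \cite{hs}.

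A \textit{mean} on $G$ is a finitely additive probability measure $\mu$ defined on all subsets of $G$. We identify it with the Radon measure on $\beta G$ that gives measure $\mu(A)$ to each $\bar A$. The means form a compact convex set under the weak$^*$ topology, which for them is the topology of setwise convergence. We write $(g\mu)(A)=\mu(g^{-1}A)$ and $(\mu g)(A)=\mu(Ag^{-1})$. The mean $\mu$ is \textit{left invariant} if $g\mu=\mu$ for all $g\in G$, and \textit{two-sided invariant} if in addition $\mu g=\mu$ for all $g\in G$. The set of left invariant means is denoted by $\LIM(G)$, and $G$ is \textit{amenable} if this set is nonempty. An \textit{extreme} left invariant mean is an extreme point of $\LIM(G)$.

The letters $f,g,h$ will stand for elements of $G$, and $F,H,J$ for nonempty finite subsets of $G$. We use $\mu,\nu$ for arbitrary means, and keep $\theta$ for \textit{finitely supported} means, that is, for convex combinations of point masses at elements of $G$. We regard the latter as elements of $\ell^1(G)$, whose norm is written $\|\cdot\|$. The letters $\alpha,\zeta,\eta,\xi$ denote ordinals, $\omega$ is the set of nonnegative integers, and $\mathfrak c=2^{\aleph_0}$. The notions of size that concern us are the following.

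\begin{definition}
Let $G$ be a group and $A\subseteq G$.
\begin{enumerate}[(i)]
 \item $A$ is \textbf{thick} if for every finite $H\subseteq G$ there is a $g\in G$ with $Hg\subseteq A$.
 \item $A$ is \textbf{piecewise syndetic} if $FA$ is thick for some finite $F\subseteq G$.
 \item $A$ is \textbf{left small} if it is not piecewise syndetic, and \textbf{small} if both $A$ and $A^{-1}$ are left small.
 \item If $G$ is amenable, the \textbf{upper Banach density} of $A$ is
 \begin{equation*}
  d^*(A)=\max\{\mu(A)\mid\mu\in\LIM(G)\}.
 \end{equation*}
\end{enumerate}
\end{definition}

By \cite[Th. 4.40]{hs}, $A$ is piecewise syndetic if and only if $\bar A$ meets $K(\beta G)$. On the other hand, $d^*(A)>0$ if and only if $\bar A$ meets the set
\begin{equation*}
 \Delta(G)=\cl\bigcup\{\supp(\mu)\mid\mu\in\LIM(G)\}.
\end{equation*}
For amenable $G$ every minimal left ideal is the support of a left invariant mean, so $\cl K(\beta G)\subseteq\Delta(G)$. This inclusion is proper exactly when $G$ has a subset of the following kind.

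\begin{definition}
A subset $A$ of an amenable group is a \textbf{C-subset} if $d^*(A)>0$ and $A$ is not piecewise syndetic.
\end{definition}

Since the sets of density $1$ are the thick sets (Mitchell~\cite{mitchell}), it is equivalent to require that $d^*(A)>0$ and $d^*(FA)<1$ for every finite $F$. Building on \cite{chou69}, Fairchild~\cite{fairchild} used C-subsets to produce extreme left invariant means whose support is not minimal, and showed that they exist in all infinite solvable groups and in all countably infinite locally finite groups. This left the problem of whether \textit{every infinite amenable group has a C-subset}. For countable groups the answer is known to be positive: see Chou~\cite{chou78}, and also Lutsenko and Protasov~\cite[Th. 5.3]{lp}, who obtain small sets of density arbitrarily close to $1$. In the terminology of \cite{lp} and \cite{bl}, in such a group not every small set is absolute null.

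The idea in the countable case is to enumerate the finite subsets of $G$ as $F_n$, $n<\omega$, and for each $n$ to delete from $G$ a sparse but evenly spread collection of right translates of $F_n$. Each deletion costs some density, and one arranges for the total cost to be less than $1$. The conclusion passes to groups with a countably infinite quotient. The method does not reach, for example, uncountable simple locally finite groups, since now there are uncountably many finite sets to pay for. To our knowledge the general problem has remained open.

In this paper we solve it. Our approach is to perform the deletions along a different group, namely a maximal subgroup $\Gamma$ of a minimal left ideal $L$ of $\beta G$. This group acts on $L$ and commutes with $G$. If it is infinite, countably many deletions along $\Gamma$ take care of all finite subsets of $G$ at once. If it is finite, then $L\times L$ has only finitely many minimal subsets, and we can delete a neighbourhood of their union. We never need to know which alternative holds.

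Section 2 contains the construction along $\Gamma$, together with a way of assembling a single small set from many finite pieces. In Section 3 we prove the main result, Theorem~\ref{main}. It yields C-subsets in every infinite amenable group, and in every infinite cancellative left amenable semigroup. It also shows that $\cl K(\beta G)$ is nowhere dense in $\Delta(G)$, and is a null set for $2^{2^{|G|}}$ extreme left invariant means. In Section 4 we turn to the means that do live on $L$, and show that at least $2^{\mathfrak c}$ of them are extreme provided that $\Gamma$ is infinite.

\section{Minimal left ideals and uniformly small families}

Throughout this section $G$ is an infinite group, not necessarily amenable. For the rest of the paper we fix a minimal left ideal $L$ of $\beta G$ and an idempotent $e\in L$, and we let
\begin{equation*}
 \Gamma=eL.
\end{equation*}
Recall from \cite[Chapters 1 and 2]{hs} that $L$ is closed, that $(\beta G)x=L$ and $xe=x$ for every $x\in L$, and that $\Gamma$ is a group with identity $e$. Inverses of elements of $\Gamma$ are always taken in this group. The next proposition collects some classical facts, essentially due to Ellis (cf.~\cite{ellis}).

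\begin{prop}\label{basic}
The following hold.
\begin{enumerate}[(i)]
 \item $G$ acts freely on $L$, and every $G$-orbit is dense in $L$.
 \item The map $(x,\gamma)\longmapsto x\gamma$ is a free right action of $\Gamma$ on $L$ by homeomorphisms, and it commutes with the action of $G$.
 \item For all $x,y\in L$, the closure of $\{(gx,gy)\mid g\in G\}$ contains a point of the form $(z,z\gamma)$ with $z\in L$ and $\gamma\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $g$ is not the identity, then by colouring each coset $\langle g\rangle h$ separately we can partition $G$ into three sets $A$ with $A\cap gA=\varnothing$. One of them belongs to $x$, so $gx\neq x$. Also, $\cl(Gx)=(\beta G)x=L$.

(ii) Only freeness needs an argument. If $x\gamma=x$ then $(ex)\gamma=ex$. This is an equation in the group $\Gamma$, so $\gamma=e$.

(iii) The map $p\longmapsto(px,py)$ is continuous on $\beta G$, so the closure contains $(ex,ey)$. Let $z=ex$ and $\gamma=(ex)^{-1}(ey)$.
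\end{proof}

We will apply to the action of $\Gamma$ the usual marker lemma for free actions on zero-dimensional compact spaces.

\begin{lem}\label{markers}
Let $D\subseteq\Gamma$ be finite, with $e\in D=D^{-1}$. There is a clopen $W\subseteq L$ such that $WD=L$, and $W\cap Wd=\varnothing$ for all $d\in D\setminus\{e\}$.
\end{lem}

\begin{proof}
Say that $V\subseteq L$ is separated if $V\cap Vd=\varnothing$ for all $d\in D\setminus\{e\}$. By freeness and compactness, $L$ is covered by separated clopen sets $V_0,\ldots,V_{k-1}$. Let $W_0=\varnothing$ and $W_{j+1}=W_j\cup(V_j\setminus W_jD)$. Each $W_j$ is clopen, and by induction it is separated, because $D=D^{-1}$. Since $V_j\subseteq W_{j+1}D$, we can take $W=W_k$.
\end{proof}

The next lemma is the central construction. It provides a sequence of clopen sets which the points $gx$ can be made to visit in a prescribed way, while mostly avoiding the remaining terms of the sequence. Its strength is that one countable sequence serves all finite subsets of $G$.

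\begin{lem}\label{holes}
Assume that $\Gamma$ is infinite, and let $\varepsilon>0$. There are clopen sets $O_n\subseteq L$, for $n<\omega$, with the following property. Whenever $\theta$ is a finitely supported mean, $a\subseteq G$ is finite (possibly empty), and $\sigma:a\longrightarrow\omega$ is injective, there is an $x\in L$ such that:
\begin{enumerate}[(i)]
 \item $gx\in O_{\sigma(g)}$ for every $g\in a$, and
 \item $\theta(\{g\in G\mid gx\in O_n\text{ for some }n\in\omega\setminus\sigma[a]\})\leq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
We recursively define nonempty finite sets $Q_n,R_n,D_n\subseteq\Gamma$ and clopen sets $W_n\subseteq L$, starting with $Q_0=\{e\}$. Given $Q_n$, use the fact that $\Gamma$ is infinite to pick a finite $R_n\subseteq\Gamma$ such that $|R_n|\geq2^{n+1}/\varepsilon$ and the sets $rQ_nQ_n^{-1}$, for $r\in R_n$, are pairwise disjoint. Let
\begin{equation*}
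 D_n=(R_nQ_nQ_n^{-1})^{-1}(R_nQ_nQ_n^{-1}),
\end{equation*}
let $W_n$ be given by Lemma~\ref{markers} for $D_n$, and put
\begin{equation*}
 O_n=W_nQ_n,\qquad Q_{n+1}=(D_n\cup R_n)Q_n.
\end{equation*}

\begin{claim}\label{atmostone}
For each $y\in L$ and $n<\omega$, there is at most one $r\in R_n$ such that $yrQ_n\cap O_n\neq\varnothing$.
\end{claim}

\begin{proof}[Proof of Claim]
If $yrQ_n$ meets $W_nQ_n$, then $ys\in W_n$ for some $s\in rQ_nQ_n^{-1}$. Two different such $r$ would therefore give distinct $s,s'\in R_nQ_nQ_n^{-1}$ with $ys,ys'\in W_n$. But $ys'=(ys)(s^{-1}s')$ and $s^{-1}s'\in D_n\setminus\{e\}$, contrary to the choice of $W_n$.
\end{proof}

Now let $\theta$, $a$ and $\sigma$ be given, and fix a $k<\omega$ larger than all values of $\sigma$. Starting from any $y_k\in L$, we choose $\gamma_n\in D_n\cup R_n$ for $n=k-1,\ldots,0$, in this order, and let $y_n=y_{n+1}\gamma_n$.

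If $n=\sigma(g)$ for some (necessarily unique) $g\in a$, choose $\gamma_n\in D_n$ so that $gy_{n+1}\gamma_n\in W_n$. This is possible because $W_nD_n=L$ and $D_n=D_n^{-1}$. If $n\notin\sigma[a]$, consider the sets
\begin{equation*}
 B_{n,r}=\{g\in G\mid gy_{n+1}rQ_n\cap O_n\neq\varnothing\}\qquad(r\in R_n).
\end{equation*}
They are pairwise disjoint, by Claim~\ref{atmostone} applied to the points $gy_{n+1}$. Hence we can choose $\gamma_n\in R_n$ with $\theta(B_{n,\gamma_n})\leq1/|R_n|\leq\varepsilon2^{-n-1}$.

Let $x=y_0$. By induction $\gamma_{n-1}\cdots\gamma_0\in Q_n$, so that $x\in y_nQ_n$ for every $n\leq k$. If $n=\sigma(g)$ then $gx\in gy_nQ_n\subseteq W_nQ_n=O_n$, which gives (i). If $n<k$ and $n\notin\sigma[a]$, then $gx\in O_n$ implies $g\in B_{n,\gamma_n}$. Adding up over these $n$, we get
\begin{equation}\label{finitestage}
 \theta(\{g\in G\mid gx\in O_n\text{ for some }n<k\text{ with }n\notin\sigma[a]\})\leq\varepsilon.
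\end{equation}

Thus the set $Z_k$ of all $x\in L$ satisfying (i) and (\ref{finitestage}) is nonempty for all large $k$. It is clopen, as membership in it depends on finitely many conditions of the form $gx\in O_n$, and $Z_{k+1}\subseteq Z_k$. By compactness some $x$ belongs to all of these sets. Since $\theta$ has finite support, this $x$ satisfies (ii).
\end{proof}

From such a construction we will obtain a whole family of left small sets, one for each point of a compact space. For uncountable $G$ it is not clear that any single member of the family has positive density. We will therefore combine finite pieces of different members, and this requires their smallness to be witnessed uniformly.

\begin{definition}
Let $\mathscr A$ be a nonempty family of subsets of $G$.
\begin{enumerate}[(i)]
 \item $\mathscr A$ is \textbf{uniformly left small} if for every finite $F\subseteq G$ there is a finite $H\subseteq G$ such that $Hg\not\subseteq FA$ for all $g\in G$ and all $A\in\mathscr A$.
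 \item $\mathscr A$ is \textbf{uniformly small} if both $\mathscr A$ and $\{A^{-1}\mid A\in\mathscr A\}$ are uniformly left small.
 \item $\mathscr A$ is \textbf{$\varepsilon$-full} if for every finitely supported mean $\theta$ there is an $A\in\mathscr A$ with $\theta(A)\geq1-\varepsilon$.
\end{enumerate}
\end{definition}

The first two properties are preserved when the members of $\mathscr A$ are replaced by subsets of them.

\begin{lem}\label{returns}
Let $G$ act by homeomorphisms on a nonempty compact space $X$. Let $C\subseteq X$ be a closed set such that for no finite $F\subseteq G$ does $FC$ contain a $G$-orbit. Then the family of all sets
\begin{equation*}
 A_x=\{g\in G\mid gx\in C\}\qquad(x\in X)
\end{equation*}
is uniformly left small.
\end{lem}

\begin{proof}
Given $F$, the open sets $h^{-1}(X\setminus FC)$, for $h\in G$, cover $X$. Let the finite set $H$ index a subcover. If $Hg\subseteq FA_x$, then $hgx\in FC$ for every $h\in H$, so the point $gx$ is not covered, a contradiction.
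\end{proof}

The last result of this section tells us how to place the pieces. The spacing condition is a variant of the one used to construct thin subsets of groups (cf.~\cite{chou69b,lp}).

\begin{lem}\label{pasting}
Let $\langle P_\alpha\mid\alpha<\kappa\rangle$ be a transfinite sequence of finite subsets of $G$, write $S_\alpha=\bigcup_{\xi<\alpha}P_\xi$, and assume that
\begin{equation}\label{spacing}
 P_\alpha\cap S_\alpha S_\alpha^{-1}S_\alpha=\varnothing\qquad\text{for all }\alpha<\kappa.
\end{equation}
If $A_\alpha\subseteq P_\alpha$ for each $\alpha$, and $\{A_\alpha\mid\alpha<\kappa\}$ is uniformly small, then $A=\bigcup_{\alpha<\kappa}A_\alpha$ is small.
\end{lem}

\begin{proof}
The hypotheses remain true if all the sets are replaced by their inverses, so it suffices to show that $A$ is left small. We refer to the $P_\alpha$ as pieces. They are pairwise disjoint, since $S_\alpha\subseteq S_\alpha S_\alpha^{-1}S_\alpha$.

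\begin{claim}\label{crossings}
For each $h\in G$, there are only finitely many $g\in G$ such that $g$ and $hg$ belong to two different pieces.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $g\in P_\xi$ and $hg\in P_\eta$ with $\xi\neq\eta$, and let $\alpha=\max\{\xi,\eta\}$. Then $h\in S_{\alpha+1}S_{\alpha+1}^{-1}$. If $h$ belonged to the symmetric set $S_\alpha S_\alpha^{-1}$, then whichever of $g,hg$ lies in $P_\alpha$ would also lie in $S_\alpha S_\alpha^{-1}S_\alpha$, contradicting (\ref{spacing}). So
\begin{equation*}
 h\in S_{\alpha+1}S_{\alpha+1}^{-1}\setminus S_\alpha S_\alpha^{-1},
\end{equation*}
which means that $\alpha$ is determined by $h$. Finally, $g$ belongs to the finite set $P_\alpha\cup h^{-1}P_\alpha$.
\end{proof}

Fix a finite $F$, and pick a finite $H$ such that $Hg\not\subseteq FA_\alpha$ for all $g$ and $\alpha$. Let $E$ be the set of those $g\in G$ for which $F^{-1}Hg$ meets two different pieces. Applying Claim~\ref{crossings} to each element of $(F^{-1}H)(F^{-1}H)^{-1}$, we see that $E$ is finite.

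Suppose that $g\notin E$ and $Hg\subseteq FA$. Then $Hg\subseteq F(A\cap F^{-1}Hg)$, and $A\cap F^{-1}Hg$ is contained in a single $A_\alpha$. This contradicts the choice of $H$. Hence $Hg\not\subseteq FA$ for all $g\notin E$. Now take a finite $J\subseteq G$ with $|J|>|E|$. For every $g\in G$ the set $Jg$ has an element outside of $E$, and so $HJg\not\subseteq FA$. Therefore $FA$ is not thick.
\end{proof}

\section{Every infinite amenable group has small sets of large density}

Our main result says that the values of a left invariant mean on finitely many sets can always be matched by a left invariant mean that gives almost all of its mass to small sets. We construct $|G|$ such means at once, living on pairwise disjoint sets, because this will be useful for counting.

\begin{thrm}\label{main}
Let $G$ be an infinite amenable group and $\kappa=|G|$. Let $\mu\in\LIM(G)$, and let $\mathscr P$ be a finite partition of $G$. Then there are small sets $A_n\subseteq G$ for $n<\omega$, and pairwise disjoint sets $T_\zeta\subseteq G$ and means $\mu_\zeta\in\LIM(G)$ for $\zeta<\kappa$, such that for all $\zeta$:
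\begin{enumerate}[(i)]
 \item $\mu_\zeta(B)=\mu(B)$ for every $B\in\mathscr P$,
 \item $\mu_\zeta(A_n)\geq1-2^{-n}$ for every $n<\omega$, and
 \item $\mu_\zeta(T_\zeta)=1$.
\end{enumerate}
If $\mu$ is two-sided invariant, the $\mu_\zeta$ can be taken to be two-sided invariant as well.
\end{thrm}

Applying this to $\mathscr P=\{B,G\setminus B\}$ and a $\mu$ with $\mu(B)=d^*(B)$, and intersecting the sets $A_n$ with $B$, we get the solution to our problem.

\begin{cor}\label{csubsets}
Let $G$ be an infinite amenable group. For every $B\subseteq G$ and every $\varepsilon>0$ there is a small set $A\subseteq B$ with $d^*(A)\geq d^*(B)-\varepsilon$. In particular, $G$ has C-subsets of density arbitrarily close to $1$.
\end{cor}

The first step towards Theorem~\ref{main} is to find families that are uniformly left small and $\varepsilon$-full. Here we distinguish two cases according to the size of $\Gamma$.

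\begin{lem}\label{infinitecase}
If $\Gamma$ is infinite, then for every $\varepsilon>0$ there is a uniformly left small, $\varepsilon$-full family of subsets of $G$.
\end{lem}

\begin{proof}
Take the sets $O_n$ from Lemma~\ref{holes}, and consider the closed set $C=L\setminus\bigcup_{n<\omega}O_n$. Let $F\subseteq G$ be finite. Part (i) of that lemma, with $a=F^{-1}$ and any $\sigma$ and $\theta$, gives an $x\in L$ with $F^{-1}x\cap C=\varnothing$. Thus $FC$ is a proper closed subset of $L$, and since all orbits are dense, it contains none of them. By Lemma~\ref{returns}, the sets $A_x=\{g\mid gx\in C\}$, for $x\in L$, form a uniformly left small family. Part (ii) of Lemma~\ref{holes}, with $a=\varnothing$, says that this family is $\varepsilon$-full.
\end{proof}

\begin{lem}\label{finitecase}
If $G$ is infinite and amenable, and $\Gamma$ is finite, then for every $\varepsilon>0$ there is a uniformly left small, $\varepsilon$-full family of subsets of $G$.
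\end{lem}

\begin{proof}
Fix $\nu\in\LIM(G)$, and for clopen $U\subseteq L$ let $\lambda(U)=\nu(\{h\in G\mid he\in U\})$. This is a $G$-invariant, finitely additive probability measure on the clopen subsets of $L$. Let $n\geq|\Gamma|/\varepsilon$ be an integer. As $G$ is infinite and acts freely, every point of $L$ has a clopen neighbourhood with $n$ pairwise disjoint $G$-translates, and such a neighbourhood has measure at most $1/n$. By compactness we can partition $L$ into finitely many clopen cells, each of measure at most $1/n$.

Let $G$ act on $X=L\times L$ coordinatewise, and consider the clopen set
\begin{equation*}
 C=\{(x,y)\in X\mid\text{for every }\gamma\in\Gamma,\ x\text{ and }y\gamma\text{ lie in different cells}\}.
\end{equation*}
The points of the form $(z,z\gamma)$ make up a $G$-invariant set that is disjoint from $C$, and hence from $FC$ for every finite $F$. By Proposition~\ref{basic}(iii) every orbit closure contains such a point, so the closed set $FC$ contains no orbit. By Lemma~\ref{returns}, the sets $A_{(x,y)}=\{g\mid(gx,gy)\in C\}$ form a uniformly left small family.

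To see that this family is $\varepsilon$-full, let $\theta$ be a finitely supported mean. For $g\in G$, let $V_g$ be the union of the cells that meet $g\Gamma$. Then $\lambda(V_g)\leq|\Gamma|/n\leq\varepsilon$, and for every $h\in G$,
\begin{equation*}
 g\notin A_{(he,e)}\iff ghe\in V_g.
\end{equation*}
The function $\varphi(h)=\theta(G\setminus A_{(he,e)})$ takes finitely many values, and
\begin{equation*}
 \int\varphi\,d\nu=\sum_{g\in\supp(\theta)}\theta(\{g\})\,\lambda(g^{-1}V_g)\leq\varepsilon.
\end{equation*}
Hence $\varphi(h)\leq\varepsilon$ for some $h$, that is, $\theta(A_{(he,e)})\geq1-\varepsilon$.
\end{proof}

\begin{cor}\label{families}
If $G$ is infinite and amenable, then for every $\varepsilon>0$ there is a uniformly small, $\varepsilon$-full family of subsets of $G$.
\end{cor}

\begin{proof}
One of the last two lemmas gives a uniformly left small, $(\varepsilon/2)$-full family $\mathscr A$. The family $\{A\cap B^{-1}\mid A,B\in\mathscr A\}$ is uniformly left small and closed under inverses, so it is uniformly small. Given $\theta$, pick $A\in\mathscr A$ with $\theta(A)\geq1-\varepsilon/2$. Using the image of $\theta$ under inversion, pick $B\in\mathscr A$ with $\theta(B^{-1})\geq1-\varepsilon/2$. Then $\theta(A\cap B^{-1})\geq1-\varepsilon$.
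\end{proof}

We also need almost invariant, finitely supported means whose supports can be moved out of the way. They are supplied by Day's convexity argument~\cite{day}.

\begin{lem}\label{approximation}
Let $G$, $\mu$ and $\mathscr P$ be as in Theorem~\ref{main}. Let $F\subseteq G$ be finite, let $\delta>0$, and let $E\subseteq G$ satisfy $|E|<|G|$. Then there is a finitely supported mean $\theta$ such that $\theta(E)=0$, $\theta(B)=\mu(B)$ for all $B\in\mathscr P$, and $\|g\theta-\theta\|<\delta$ for all $g\in F$. If $\mu$ is two-sided invariant, we can also have $\|\theta g-\theta\|<\delta$ for all $g\in F$.
\end{lem}

\begin{proof}
Since $|EE^{-1}|<|G|$, we can recursively choose $g_n\notin\bigcup_{i<n}g_iEE^{-1}$ for $n<\omega$. The sets $g_nE$ are then pairwise disjoint, so $\mu(E)=0$.

Let $\Theta$ be the convex set of finitely supported means that vanish on $E$ and agree with $\mu$ on $\mathscr P$. For each finite partition $\mathscr Q$ of $G$ into nonempty sets that refines both $\mathscr P$ and $\{E,G\setminus E\}$, define $\theta_{\mathscr Q}\in\Theta$ by placing mass $\mu(B)$ at one point of each $B\in\mathscr Q$. As $\mathscr Q$ gets finer, $\theta_{\mathscr Q}$ converges weak$^*$ to $\mu$. Because $\mu$ is left invariant, $\langle g\theta_{\mathscr Q}-\theta_{\mathscr Q}\mid g\in F\rangle$ converges weakly to $0$ in the Banach space $\ell^1(G)^F$. So $0$ is in the weak closure of the convex set $\{\langle g\theta-\theta\mid g\in F\rangle\mid\theta\in\Theta\}$, and by the Hahn-Banach theorem it is in its norm closure. In the two-sided case, use the same argument with the additional coordinates $\theta g-\theta$ for $g\in F$.
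\end{proof}

We can now put everything together. The selection of disjoint, almost invariant pieces by transfinite recursion follows Chou~\cite{chou76} (see also~\cite{hopfensperger}).

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathscr F$ be the set of nonempty finite subsets of $G$, and let $\langle(\zeta_\alpha,F_\alpha)\mid\alpha<\kappa\rangle$ enumerate $\kappa\times\mathscr F$ without repetitions. We recursively choose finitely supported means $\theta_\alpha$, with supports $P_\alpha$. At stage $\alpha$, the set $S_\alpha=\bigcup_{\xi<\alpha}P_\xi$ is finite if $\alpha$ is finite, and has cardinality at most $|\alpha|$ otherwise. In either case $|S_\alpha S_\alpha^{-1}S_\alpha|<\kappa$. We can thus let $\theta_\alpha$ be given by Lemma~\ref{approximation} for
\begin{equation*}
 F=F_\alpha,\qquad\delta=1/|F_\alpha|,\qquad E=S_\alpha S_\alpha^{-1}S_\alpha,
\end{equation*}
using the two-sided version if $\mu$ is two-sided invariant. The sets $P_\alpha$ then satisfy (\ref{spacing}), and in particular they are pairwise disjoint.

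For each $n<\omega$, Corollary~\ref{families} provides a uniformly small, $2^{-n}$-full family $\mathscr A_n$. For each $\alpha<\kappa$ choose $A_{n,\alpha}\in\mathscr A_n$ with $\theta_\alpha(A_{n,\alpha})\geq1-2^{-n}$. Let
\begin{equation*}
 A_n=\bigcup_{\alpha<\kappa}(A_{n,\alpha}\cap P_\alpha),\qquad T_\zeta=\bigcup\{P_\alpha\mid\zeta_\alpha=\zeta\}.
\end{equation*}
Each $A_n$ is small by Lemma~\ref{pasting}, and the $T_\zeta$ are pairwise disjoint. For every $\alpha$ and $n$ we have $\theta_\alpha(A_n)\geq1-2^{-n}$ and $\theta_\alpha(T_{\zeta_\alpha})=1$.

Write $\alpha(\zeta,F)$ for the index of the pair $(\zeta,F)$. For $\zeta<\kappa$, let $\mu_\zeta$ be a cluster point of the net $\langle\theta_{\alpha(\zeta,F)}\mid F\in\mathscr F\rangle$, where $\mathscr F$ is directed by inclusion. Conditions (i)--(iii) are closed and hold for each term of this net, so they hold for $\mu_\zeta$. Finally, for each $g\in G$ we have $\|g\theta_{\alpha(\zeta,F)}-\theta_{\alpha(\zeta,F)}\|<1/|F|$ as soon as $g\in F$, and $1/|F|$ tends to $0$ because $G$ is infinite. Hence $g\mu_\zeta=\mu_\zeta$. In the two-sided case we get $\mu_\zeta g=\mu_\zeta$ in the same way.
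\end{proof}

We next spell out what this says about $\beta G$.

\begin{cor}\label{dense}
Let $G$ be an infinite amenable group. Then $\cl K(\beta G)$ is nowhere dense in $\Delta(G)$, and the means $\nu\in\LIM(G)$ with $\nu(\cl K(\beta G))=0$ are weak$^*$ dense in $\LIM(G)$.
\end{cor}

\begin{proof}
If $\bar B$ meets $\Delta(G)$ then $d^*(B)>0$, so by Corollary~\ref{csubsets} there is a small $A\subseteq B$ with $d^*(A)>0$. The clopen set $\bar A\subseteq\bar B$ meets $\Delta(G)$ and misses $\cl K(\beta G)$. This proves the first assertion.

For the second, given a neighbourhood of $\mu\in\LIM(G)$, there is a finite partition $\mathscr P$ such that the neighbourhood contains every mean that agrees with $\mu$ on $\mathscr P$. It therefore contains the mean $\mu_0$ of Theorem~\ref{main}, and $\mu_0(\cl K(\beta G))\leq\mu_0(G\setminus A_n)\leq2^{-n}$ for all $n$.
\end{proof}

Chou~\cite{chou76} proved that an infinite amenable group has exactly $2^{2^{|G|}}$ left invariant means, so the number in the next corollary is best possible. We will use Bauer's maximum principle: an upper semicontinuous affine function on a nonempty compact convex set attains its maximum at an extreme point.

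\begin{cor}\label{extreme}
Every infinite amenable group $G$ has $2^{2^{|G|}}$ extreme left invariant means that have pairwise disjoint supports and give measure $0$ to $\cl K(\beta G)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to any $\mu$ and $\mathscr P$. For $I\subseteq\kappa$ write $T_I=\bigcup_{\zeta\in I}T_\zeta$, and for an ultrafilter $u$ on $\kappa$ let
\begin{equation*}
 \mathcal M_u=\{\nu\in\LIM(G)\mid\nu(T_I)=1\text{ for all }I\in u\}.
\end{equation*}
This is a closed face of $\LIM(G)$. It contains the limit of the $\mu_\zeta$ along $u$, which gives measure at least $1/2$ to $A_1$. Hence $\mathcal M_u$ has an extreme point $\nu_u$ with $\nu_u(A_1)\geq1/2$, and $\nu_u$ is extreme in $\LIM(G)$.

The closed invariant set $\cl K(\beta G)$ has $\nu_u$-measure $0$ or $1$, for otherwise conditioning on it and on its complement would express $\nu_u$ as a proper convex combination of two distinct left invariant means. It is disjoint from $\bar A_1$, so its measure is $0$. If $u\neq v$, pick $I\in u\setminus v$. Then $\nu_u$ and $\nu_v$ give measure $1$ to the disjoint sets $T_I$ and $T_{\kappa\setminus I}$ respectively, so their supports are disjoint. Since there are $2^{2^\kappa}$ ultrafilters on $\kappa$, the proof is complete.
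\end{proof}

Fairchild worked with semigroups, and our result extends to the cancellative ones. Recall that a mean $\mu$ on a semigroup $S$ is left invariant if $\mu(\{t\in S\mid st\in B\})=\mu(B)$ for all $s\in S$ and $B\subseteq S$. A set $A\subseteq S$ is piecewise syndetic in $S$ if there is a finite $F\subseteq S$ such that every finite subset of $S$ has a right translate inside $\{t\in S\mid Ft\cap A\neq\varnothing\}$.

\begin{cor}
Let $S$ be an infinite cancellative semigroup that has a left invariant mean. For every $\varepsilon>0$ there are a left invariant mean $\nu$ on $S$ and a set $A\subseteq S$, not piecewise syndetic in $S$, such that $\nu(A)\geq1-\varepsilon$.
\end{cor}

\begin{proof}
Let $\mu$ be a left invariant mean on $S$. Each set $sS$ has measure $1$, so any two of them intersect. By Ore's theorem, a cancellative semigroup with this property embeds in a group $G$, which we may assume to be generated by $S$. The mean $B\longmapsto\mu(B\cap S)$ on $G$ is invariant under left translation by elements of $S$, and hence belongs to $\LIM(G)$. Theorem~\ref{main}, with $\mathscr P=\{S,G\setminus S\}$, gives a $\nu\in\LIM(G)$ with $\nu(S)=1$ and a set $A\subseteq S$, small in $G$, with $\nu(A)\geq1-\varepsilon$. The restriction of $\nu$ to subsets of $S$ is a left invariant mean on $S$.

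Suppose that $F$ witnesses that $A$ is piecewise syndetic in $S$, and let $H\subseteq G$ be finite. The set $\bigcap_{h\in H}h^{-1}S$ has $\nu$-measure $1$, so there is a $g\in G$ with $Hg\subseteq S$. Then there is an $s\in S$ with $Hgs\subseteq F^{-1}A$. Thus $F^{-1}A$ is thick in $G$, contradicting the smallness of $A$.
\end{proof}

\section{Means supported by a minimal left ideal}

So far we have used the two parts of Lemma~\ref{holes} separately. Used together, they give information about the set
\begin{equation*}
 \LIM(G,L)=\{\mu\in\LIM(G)\mid\mu(L)=1\},
\end{equation*}
which is a closed face of $\LIM(G)$. Chou~\cite{chou71} proved that this set is infinite dimensional when $G$ is countably infinite and amenable. For $G=\mathbb Z$ it is known to have $2^{\mathfrak c}$ elements (see \cite[Cor. 4.5]{rautio}).

The theorem below replaces countability with the assumption that $\Gamma$ is infinite. This assumption holds for all countably infinite groups (see~\cite{gtwz}). It also holds for every group with infinite centre, since $g\longmapsto ge=ege$ embeds the centre in $\Gamma$. We do not know whether it holds for all infinite groups, nor whether it can be omitted from the theorem.

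\begin{thrm}\label{onL}
Let $G$ be an amenable group for which $\Gamma$ is infinite. Then $L$ supports at least $2^{\mathfrak c}$ extreme left invariant means.
\end{thrm}

\begin{proof}
Take the sets $O_n$ from Lemma~\ref{holes} for $\varepsilon=1/3$. For $I\subseteq\omega$ let
\begin{equation*}
 V_I=\bigcup_{n\in I}\Big(O_n\setminus\bigcup_{j<n}O_j\Big),\qquad U_I=\cl V_I.
\end{equation*}
The sets $V_I$ and $V_{\omega\setminus I}$ are disjoint and open in $L$. Their preimages under the retraction $p\longmapsto pe$ of $\beta G$ onto $L$ are disjoint open subsets of $\beta G$, and these have disjoint closures because $\beta G$ is extremally disconnected. As each of the two sets is contained in its preimage, we get
\begin{equation}\label{disjoint}
 U_I\cap U_{\omega\setminus I}=\varnothing.
\end{equation}
Note also that for closed $Z\subseteq\beta G$ we have $\mu(Z)=\inf\{\mu(A)\mid Z\subseteq\bar A\}$, so the affine function $\mu\longmapsto\mu(Z)$ is upper semicontinuous.

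\begin{claim}\label{heavy}
For every infinite $I\subseteq\omega$ there is a $\mu\in\LIM(G,L)$ with $\mu(U_I)\geq2/3$.
\end{claim}

\begin{proof}[Proof of Claim]
For each nonempty finite $F\subseteq G$, use Lemma~\ref{approximation} to pick a finitely supported mean $\theta_F$ with $\|f\theta_F-\theta_F\|<1/|F|$ for all $f\in F$. Let $x_F\in L$ be given by Lemma~\ref{holes} for $\theta_F$, the set $a=\supp(\theta_F)$, and some injection $\sigma:a\longrightarrow I$. For every $g\in a$ the point $gx_F$ belongs to some $O_n$. Except for a set of $g$ of $\theta_F$-measure at most $1/3$, every such $n$ lies in $\sigma[a]\subseteq I$, and so $gx_F\in V_I$.

Let $\mu_F$ be the image of $\theta_F$ under $g\longmapsto gx_F$. This is a Radon probability measure on $\beta G$ with $\mu_F(L)=1$ and $\mu_F(U_I)\geq2/3$. For $f\in F$, the total variation norm of $f\mu_F-\mu_F$ is less than $1/|F|$. Any cluster point of the net of all $\mu_F$ is as required.
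\end{proof}

Let $u$ be a nonprincipal ultrafilter on $\omega$, and put $Z_u=\bigcap_{I\in u}U_I$. The closed sets $\{\mu\in\LIM(G,L)\mid\mu(U_I)\geq2/3\}$, for $I\in u$, are nonempty by Claim~\ref{heavy} and form a downward directed family. So some $\mu$ belongs to all of them. Every clopen set containing $Z_u$ contains one of the $U_I$ with $I\in u$, and therefore $\mu(Z_u)\geq2/3$. By Bauer's maximum principle there is an extreme point $\nu_u$ of $\LIM(G,L)$, hence of $\LIM(G)$, with $\nu_u(Z_u)\geq2/3$.

By (\ref{disjoint}) the sets $Z_u$ are pairwise disjoint, so the means $\nu_u$ are pairwise distinct. There are $2^{\mathfrak c}$ nonprincipal ultrafilters on $\omega$, which proves the theorem.
\end{proof}

\end{document}
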